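\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bnabla}{\boldsymbol{\nabla}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Hitchin's Connection on Half-forms as a Heat Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Andersen, Gammelgaard and
Lauridsen which constructs the Hitchin connection in half-form
quantization for a rigid family of K\"ahler structures with vanishing
$H^{0,1}$. In the frame given by the square root of a holomorphic
coordinate volume form, the connection is the heat operator familiar
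from flat space, up to a holomorphic function. One commutator then
shows that it commutes with the Cauchy--Riemann operator.
\end{abstract}

\section{Introduction}

The spaces obtained by geometric quantization of the moduli space of
flat $\mathrm{SU}(n)$-connections on a surface depend on a complex
structure on that surface. Hitchin \cite{H} and Axelrod, Della Pietra
and Witten \cite{ADW} related them by a projectively flat connection,
and Scheinost and Schottenloher \cite{SS} treated a version with
half-forms. Andersen \cite{A} extended the construction to rigid
families of K\"ahler structures on compact symplectic manifolds whose
first Chern class is proportional to the symplectic class. In
\cite{AGL}, Andersen, Gammelgaard and Lauridsen showed that with
half-forms this proportionality is not needed. Our purpose is to give
a simpler proof of their main result, which we now recall.

Let $(M,\omega)$ be a symplectic manifold of dimension $2m$, and let
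$\cL$ be a Hermitian line bundle with a unitary connection of
curvature $-i\omega$. Let $J$ be a smooth family of K\"ahler
structures on $(M,\omega)$ over a manifold $\cT$. For $\sigma\in\cT$ we
denote the K\"ahler manifold by $M_\sigma$, and its holomorphic tangent
bundle, Levi-Civita connection and Ricci form by $T$, $\tilde\nabla$
and $\rho$. A real vector $V$ tangent to $\cT$ determines a bivector
field $\tilde G(V)$ by $V[J]=\tilde G(V)\omega$, and $G(V)$ is its
component in $T\otimes T$. The family is \emph{rigid} if $G(V)$ is
always holomorphic.

If $w_2(M)=0$, the canonical bundles have a smooth family $\delta$ of
square roots. Fix an integer $k\geq1$ and put $E=\cL^k\otimes\delta$.
On each $M_\sigma$ this bundle has a connection $\nabla$, and the
quantum space is
\[
  H^{(k)}_\sigma=\{s\in C^\infty(M,E_\sigma)\mid\nabla^{0,1}s=0\}.
\]
Sections of $E$ are differentiated along $\cT$ by the reference
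connection $\hat\nabla^r$, defined in Section~\ref{sec:ref}. We say
that a connection $\bnabla$ \emph{preserves} $H^{(k)}$ if
$(\bnabla_Vs)_\sigma$ is holomorphic whenever $\nabla^{0,1}s$ and its
derivative along $V$ vanish on $M_\sigma$. In particular, $\bnabla$
then takes smooth families of holomorphic sections to families of
holomorphic sections.

\begin{theorem}[{\cite[Theorem 1]{AGL}}]\label{thm:main}
Suppose that $(M,\omega)$ is prequantizable with $w_2(M)=0$, that $J$
is rigid, and that $H^{0,1}(M_\sigma)=0$ for all $\sigma\in\cT$. Then
there is a one-form $H$ on $\cT$, with values in $C^\infty(M)$, such
that
\begin{equation}\label{eq:H}
  \bar\partial_M H(V)=\tfrac i2\Tr\tilde\nabla(G(V)\rho).
\end{equation}
For every such $H$, the connection
\begin{equation}\label{eq:conn}
  \bnabla_V=\hat\nabla^r_V+\frac1{4k}\bigl(\Delta_{G(V)}+H(V)\bigr),
  \qquad \Delta_{G(V)}=\Tr\nabla G(V)\nabla,
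\end{equation}
preserves $H^{(k)}$. The form $H$ is unique up to a one-form with
values in holomorphic functions. When these functions are constant, as
they are for compact connected $M$, it is thus unique up to the
pullback of an ordinary one-form on $\cT$.
\end{theorem}

Two points in this statement need comment. First, \cite{AGL} asserts
uniqueness up to an ordinary one-form without any condition on
holomorphic functions. The condition is necessary: for the constant
family on $M=\mathbb C$ over $\cT=\mathbb R$, both $0$ and $z\,dt$
solve \eqref{eq:H}.

Second, the hypothesis on $H^{0,1}$ solves \eqref{eq:H} for one
$\sigma$ at a time. In \cite{AGL} a solution smooth in $\sigma$ is then
chosen, and the $H^{(k)}_\sigma$ are concluded to form a vector bundle,
without an analytic argument for either step. We prove both assertions
for compact $M$. For open $M$, where smooth dependence of solutions of
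$\bar\partial$-equations on parameters can fail (compare \cite{FS,JY}),
they are proved neither there nor here. The proof of
Theorem~\ref{thm:main} applies to every solution $H$, smooth in $\sigma$
or not. If the vanishing of $H^{0,1}$ is understood with smooth
parameters, it yields a smooth $H$ on any $M$.

The proof in \cite{AGL} finds the mixed curvature of $\hat\nabla^r$
from the variation formula for the Levi-Civita connection. It then
computes $\nabla^{0,1}\Delta_{G(V)}s$ by commuting covariant
derivatives of tensor-valued sections, and specializes to $k=0$ to see
that the right side of \eqref{eq:H} is closed. We need none of these
steps. Instead we trivialize $\delta$ by
$\sqrt{dz^1\wedge\dots\wedge dz^m}$. In this frame the variation of
$\nabla^{0,1}$ is a commutator with $\nabla_jG^{jl}\nabla_l$, where
only the connection in $\cL^k$ occurs. The latter operator differs from
$\Delta_{G(V)}$ by a function, and that function is a local solution of
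\eqref{eq:H}. The result is the identity
$\nabla^{0,1}\bnabla_V=\bnabla_V\nabla^{0,1}$ on all smooth sections.

The ingredients have precedents. For constant $G$, the commutator is
the one used for affine spaces in \cite{ADW}. Local holomorphic heat
operators underlie the \v Cech constructions of Welters \cite{W},
Hitchin \cite{H}, and van Geemen and de Jong \cite{vGdJ}. In that
setting the shift by half the canonical class is explained by taking
adjoints of differential operators; see \cite{BBMP}. Similarly, it is
well known that a self-adjoint second order operator on half-densities
is determined by its symbol up to a function \cite{KP}, and
Lemma~\ref{lem:h} is a holomorphic instance of this. Finally, our local
solution of \eqref{eq:H} is the Ricci potential formula of
\cite[Section 5]{AGL}, taken with $n=0$ and the local potential
$-\frac12\log\det(g_{j\bar b})$. No result of these papers is used
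below.

Section~\ref{sec:half} fixes conventions. In Section~\ref{sec:ref} we
express the reference connection and $\nabla^{0,1}$ in a coordinate
frame, and in Section~\ref{sec:hit} we prove Theorem~\ref{thm:main}.
Section~\ref{sec:compact} is a supplement, which establishes the two
smoothness assertions for compact $M$.

\section{Half-form Quantization}\label{sec:half}

The K\"ahler metric is $g=\omega(\cdot,J\cdot)$, and the projections
onto $T$ and $\bar T$ are $\pi^{1,0}=\frac12(\Id-iJ)$ and
$\pi^{0,1}=\frac12(\Id+iJ)$. Curvature is
$[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Juxtaposed tensors are contracted
in their adjacent entries. Since $V[J]$ anticommutes with $J$, the
bivector $\tilde G(V)$ has no mixed components. Since
$V[g]=\omega\tilde G(V)\omega$ is symmetric, so is $G(V)$.

The connection $\tilde\nabla$ is torsion free and preserves types.
Hence, for vector fields $Y$ of type $(1,0)$ and $Z$ of type $(0,1)$,
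\begin{equation}\label{eq:bracket}
  \tilde\nabla_ZY=\pi^{1,0}[Z,Y],\qquad
  \tilde\nabla_YZ=\pi^{0,1}[Y,Z].
\end{equation}

We regard $T$ and $K=\bigwedge^mT^*$ as bundles over $\cT\times M$. The
reduction of $c_1(K)$ modulo $2$ is the pullback of $w_2(M)=0$, so $K$
has a square root $\delta$. A metaplectic structure singles one out,
but any square root will do. On $M_\sigma$, the Levi-Civita connection
induces a connection in $K$ of curvature $i\rho$, and therefore one in
$\delta$ of curvature $\frac i2\rho$. Its tensor product with the
connection in $\cL^k$ is $\nabla$.

\section{The Reference Connection}\label{sec:ref}

For a section $Y$ of $T$ and a vector $V$ tangent to $\cT$, put
$\hat\nabla^T_VY=\pi^{1,0}V[Y]$. This induces derivatives along $\cT$
in $\delta$ and in $\bar T^*$. Together with ordinary differentiation
in $\cL^k$, which does not depend on $\sigma$, they define the
\emph{reference connection} $\hat\nabla^r_V$ on $E$ and on
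$\bar T^*\otimes E$. Formula \eqref{eq:conn} thus also makes sense on
$E$-valued $(0,1)$-forms, with $\tilde\nabla$ acting on $\bar T^*$.

Now fix $\sigma\in\cT$, a real vector $V\in T_\sigma\cT$, and local
holomorphic coordinates $z^1,\dots,z^m$ on $M_\sigma$. The coordinates
do not vary with the parameter. We write $G=G(V)$ and
$\omega_{l\bar b}=\omega(\partial_l,\partial_{\bar b})$, and sum over
repeated indices, so that
\[
  V[J]\,\partial_{\bar b}=\mu^j_b\,\partial_j,
  \qquad \mu^j_b=G^{jl}\omega_{l\bar b}.
\]
The symbols $\nabla_j$ and $\nabla_{\bar b}$ denote covariant
derivatives \emph{in $\cL^k$ alone}, and products of operators are
compositions.

For parameters near $\sigma$, the vector fields
\[
  e_j=\pi^{1,0}\partial_j,\qquad \bar e_b=\pi^{0,1}\partial_{\bar b}
\]
are local frames of $T$ and $\bar T$. Let $e^j,\bar e^b$ be the dual
coframe, and choose a local section $\eps$ of $\delta$ with
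$\eps^2=e^1\wedge\dots\wedge e^m$. At $\sigma$ we have
$e_j=\partial_j$ and
\begin{equation}\label{eq:frame}
  V[\bar e_b]=\tfrac i2\mu^j_b\,\partial_j,
  \qquad V[e_j]=\overline{V[\bar e_j]}\in\bar T.
\end{equation}
Hence $\hat\nabla^T_Ve_j=0$, and so $\eps$ and $\bar e^b$ also have
vanishing derivative along $V$.

We write sections of $E$ as $\psi\eps$ and $E$-valued $(0,1)$-forms as
$\psi_b\,\bar e^b\otimes\eps$, with coefficients $\psi$ and $\psi_b$ in
$\cL^k$. By the above, $\hat\nabla^r_V$ acts on the coefficients at
$\sigma$ as the ordinary derivative $V$. Furthermore
$\nabla\eps=-\frac12e^j(\tilde\nabla e_j)\,\eps$, so
\eqref{eq:bracket} gives, for all nearby parameters,
\[
  \nabla^{0,1}(\psi\eps)=(P_b\psi)\,\bar e^b\otimes\eps,
  \qquad
  P_b=\nabla^{\cL^k}_{\bar e_b}-\tfrac12e^j([\bar e_b,e_j]).
\]

\begin{lemma}\label{lem:var}
At $\sigma$ we have $P_b=\nabla_{\bar b}$ and
$V[P_b]=\frac i4(\mu^j_b\nabla_j+\nabla_j\mu^j_b)$.
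\end{lemma}

\begin{proof}
The brackets $[\bar e_b,e_j]$ vanish at $\sigma$. This gives the first
claim, and shows that
\[
  V\bigl[e^j([\bar e_b,e_j])\bigr]
  =dz^j\bigl([V[\bar e_b],\partial_j]+[\partial_{\bar b},V[e_j]]\bigr)
  =-\tfrac i2\partial_j(\mu^j_b).
\]
Here we used \eqref{eq:frame}, by which the last bracket is of type
$(0,1)$. Therefore
$V[P_b]=\frac i2\mu^j_b\nabla_j+\frac i4\partial_j(\mu^j_b)$, which is
the second claim.
\end{proof}

\section{The Hitchin Connection}\label{sec:hit}

We keep the coordinates and frames of the previous section. Rigidity
says that the functions $G^{jl}$ are holomorphic. Consider the operator
\[
  D=\nabla_jG^{jl}\nabla_l
\]
on local sections of $\cL^k$.

\begin{lemma}\label{lem:comm}
We have $[\nabla_{\bar b},D]=4k\,V[P_b]$.
\end{lemma}

\begin{proof}
The operator $\nabla_{\bar b}$ commutes with $G^{jl}$, and
$[\nabla_{\bar b},\nabla_j]=ik\,\omega_{j\bar b}$. As $G$ is symmetric,
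\[
  [\nabla_{\bar b},D]
  =ik\bigl(\omega_{j\bar b}G^{jl}\nabla_l
           +\nabla_jG^{jl}\omega_{l\bar b}\bigr)
  =ik\bigl(\mu^j_b\nabla_j+\nabla_j\mu^j_b\bigr).
\]
Now apply Lemma~\ref{lem:var}.
\end{proof}

It remains to compare $D$ with $\Delta_G$.

\begin{lemma}\label{lem:h}
There is a function $h$ on the chart such that $\Delta_G$ acts on the
coefficients $\psi$ and $\psi_b$ as $D-h$. It satisfies
$\bar\partial h=\frac i2\Tr\tilde\nabla(G\rho)$.
\end{lemma}

\begin{proof}
On $M_\sigma$ we have $\nabla\eps=\theta_j\,dz^j\otimes\eps$, where
$\theta_j=-\frac12dz^l(\tilde\nabla_{\partial_j}\partial_l)$. Since
$\tilde\nabla$ is torsion free, the divergence of a vector field
$Y=Y^j\partial_j$ is
\begin{equation}\label{eq:div}
  \Tr\tilde\nabla Y=(\partial_j-2\theta_j)Y^j.
\end{equation}
The outer derivative in $\Delta_G$ contributes $-2\theta_j$ from the
divergence and $+\theta_j$ from $\eps$. Thus $\Delta_G$ acts on $\psi$
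as
\[
  (\nabla_j-\theta_j)\,G^{jl}\,(\nabla_l+\theta_l)=D-h,
  \qquad h=G^{jl}\theta_j\theta_l-\partial_j(G^{jl}\theta_l),
\]
the first order terms cancelling by the symmetry of $G$. It acts in the
same way on $\psi_b$, because it differentiates only in $(1,0)$
directions, in which $d\bar z^b$ is parallel by \eqref{eq:bracket}.

The curvature of $\delta$ is $\frac i2\rho$, which means that
$\partial_{\bar b}\theta_l=-\frac i2\rho_{l\bar b}$. Since $G$ is
holomorphic and symmetric,
\[
  \partial_{\bar b}h
  =-(\partial_j-2\theta_j)\bigl(G^{jl}\partial_{\bar b}\theta_l\bigr)
  =\tfrac i2(\partial_j-2\theta_j)\bigl(G^{jl}\rho_{l\bar b}\bigr).
\]
By \eqref{eq:div}, this is the coefficient of $d\bar z^b$ in
$\frac i2\Tr\tilde\nabla(G\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:h}, the right side of \eqref{eq:H} is locally
$\bar\partial$-exact. It is therefore closed, and exact because
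$H^{0,1}(M_\sigma)=0$. Solving for $V$ in a basis of $T_\sigma\cT$ and
extending linearly, we obtain $H$. The values of two solutions differ
by holomorphic functions, which is the uniqueness statement.

Let $H$ be any solution. On each chart the function $f=H(V)-h$ is
holomorphic, and at $\sigma$ the operator $\bnabla_V$ acts on the
coefficients of both sections and forms as the heat operator
\[
  V+\frac1{4k}(D+f).
\]
By Lemmas~\ref{lem:var} and~\ref{lem:comm} we have, at $\sigma$,
\[
  \Bigl[P_b,\;V+\frac1{4k}(D+f)\Bigr]
  =-V[P_b]+\frac1{4k}[\nabla_{\bar b},D]=0.
\]
As $\sigma$, $V$ and the chart were arbitrary, every smooth section $s$
of $E$ satisfies
\begin{equation}\label{eq:commute}
  \nabla^{0,1}\bnabla_Vs=\bnabla_V\nabla^{0,1}s.
\end{equation}
If $\nabla^{0,1}s$ and its derivative along $V$ vanish on $M_\sigma$,
then so does the right side. Hence $\bnabla$ preserves $H^{(k)}$.
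\end{proof}

\section{Smoothness in the Compact Case}\label{sec:compact}

This section is not needed for the proof above. It supplies the two
analytic assertions discussed in the introduction, using standard
elliptic theory. We write $W^r$ for Sobolev spaces and take $L^2$ inner
products with respect to the fixed volume form $\omega^m$.

\begin{proposition}\label{prop:compact}
In the situation of Theorem~\ref{thm:main}, let $M$ be compact. Then
$H$ can be chosen smooth on $\cT\times M$, and the spaces
$H^{(k)}_\sigma$ form a smooth vector bundle of finite rank, in which
$\bnabla$ is a connection.
\end{proposition}

\begin{proof}
We may take $M$ connected. Normalize $H$ by
$\int_MH(V)\,\omega^m=0$, and let $\alpha(V)$ be the right side of
\eqref{eq:H}. Then $Q_\sigma H(V)=\bar\partial^*\alpha(V)$, where
$Q_\sigma f=\bar\partial^*\bar\partial f+\int_Mf\omega^m$. For every
$r$, the $Q_\sigma$ are isomorphisms $W^{r+2}\to W^r$ depending
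smoothly on $\sigma$. So do their inverses, and hence $H$ is smooth.

Put $A=\nabla^{0,1}$ and $\Box=A^*A$. Fix $\sigma_0\in\cT$, and choose
$c>0$ below the first positive eigenvalue of $\Box_{\sigma_0}$. On a
small ball around $\sigma_0$, the spectral projection
\[
  \Pi=\frac1{2\pi i}\oint_{|\lambda|=c}(\lambda-\Box)^{-1}\,d\lambda
\]
is smooth in $\sigma$. Its image is a smooth bundle $N$ of finite rank,
with $H^{(k)}_\sigma\subset N_\sigma$ and equality at $\sigma_0$. We
show that equality holds on the whole ball.

Take a ray $\sigma(t)$, $0\le t\le1$, starting at $\sigma_0$, with
velocity $V$. Let $s$ be a section of $N$ along it which is parallel for
the connection $\Pi\bnabla$, and put $\beta=As$. Since $\Box s\in N$,
equation \eqref{eq:commute} gives
\[
  \langle\bnabla_V\beta,\beta\rangle
  =\langle\bnabla_Vs,\Box s\rangle=0.
\]
The reference connection is unitary, because the metric on $T$ is
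$-i\omega(X,\bar Y)$, and $\omega$ is independent of $\sigma$ and of
type $(1,1)$. As $\bnabla_V-\hat\nabla^r_V$ has order at most two, it
follows that
\[
  \frac d{dt}\|\beta\|^2
  =2\operatorname{Re}\bigl\langle(\hat\nabla^r_V-\bnabla_V)\beta,
   \beta\bigr\rangle
  \le C\|\beta\|_{W^2}\|\beta\|.
\]
The Dolbeault Laplacian sends $\beta$ to $A\Box s$, and
\[
  \|A\Box s\|^2=\langle\Box^3s,s\rangle
  \le c^2\langle\Box s,s\rangle=c^2\|\beta\|^2.
\]
The elliptic estimate thus gives $\|\beta\|_{W^2}\le C'\|\beta\|$,
uniformly in $t$. Since $\beta=0$ at $t=0$, Gronwall's inequality shows
that $\beta=0$ for all $t$. Parallel transport maps $N_{\sigma_0}$ onto
$N_{\sigma(t)}$, and therefore $N_{\sigma(t)}=H^{(k)}_{\sigma(t)}$.
\end{proof}

\end{document}
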